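\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\T}{\mathcal T}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\dd}{\mathrm d}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\wt}{\widetilde}
\newcommand{\wb}{\overline}

\title{On second-order limit theorems for regenerative partitions\\ and growing random trees}
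\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of blocks of an Ewens--Pitman partition is the height of one leaf in a growing random tree, and the $\alpha$-diversity is the height of that leaf in the limiting continuum tree. We prove a functional central limit theorem for all distances in the tree simultaneously. The limit is the sum of two conditionally independent Gaussian fields on the continuum tree, one produced by the sampling and one by the random masses. We deduce the exact speed of convergence of the rescaled trees. Their Gromov--Hausdorff distance to the limit, multiplied by $n^{\alpha/2}$, converges in law to an explicit functional of a tree-indexed Brownian motion, and it obeys a law of the iterated logarithm whose constant is determined by the diameter. The results cover the algorithms of R\'emy and Marchal, Ford's model, the alpha--gamma model, and all conservative fragmentation trees under a second-order condition on the dislocation measure. For a single leaf, they show that the fluctuations recently found for the Ewens--Pitman model are universal among regenerative partitions satisfying the same condition.

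\smallskip\noindent\emph{Keywords:} Brownian snake; Chinese restaurant process; continuum random tree; functional central limit theorem; Gromov--Hausdorff distance; regenerative composition.
\end{abstract}

\section{Introduction and main results}

Seat $n$ customers in a Chinese restaurant with parameters $\alpha\in(0,1)$ and $\theta>-\alpha$, and let $K_n$ be the number of occupied tables. Then $K_n/n^\alpha$ converges almost surely to the $\alpha$-diversity $S$ \citep[Chapter 3]{P06}. The second order was determined only recently. \citet{BF} proved a central limit theorem and a law of the iterated logarithm for $K_n-n^\alpha S$. With $\calP$ the $\sigma$-algebra of the table frequencies, \citet{W} then showed that
\begin{equation}\label{eq:wang}
\left(\frac{K_{\floor{nt}}-\E(K_{\floor{nt}}\mid\calP)}{n^{\alpha/2}},\ \frac{\E(K_{\floor{nt}}\mid\calP)-\floor{nt}^\alpha S}{n^{\alpha/2}}\right)_{t\in[0,1]}
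\Rightarrow S^{1/2}\bigl(Z^{(1)}_\alpha,Z^{(2)}_\alpha\bigr).
\end{equation}
Here $Z_\alpha^{(1)}$ and $Z_\alpha^{(2)}$ are centered Gaussian processes, independent of each other and of $S$, with covariances
\[
c_1(s,t)=(s+t)^\alpha-(s\vee t)^\alpha,\qquad c_2(s,t)=s^\alpha+t^\alpha-(s+t)^\alpha .
\]
The first coordinate goes back to \citet{K67} and \citet{DW}. Blocks of a given size are treated by \citet{GW}.

The law of large numbers for $K_n$ is a special case of two much wider first-order theorems. First, it holds for regenerative partitions, whose frequencies are the jumps of the exponential of a subordinator, as soon as the L\'evy measure is regularly varying \citep{GP,GPY}. Second, $K_n$ is one distance in a random tree. In the algorithm of \citet{R85} for uniform binary trees, for instance, the subtrees along the path from the root to the first leaf are the tables of a $(1/2,1/2)$-restaurant. For this and many other growth rules, the whole tree $T_n$ with $n$ leaves satisfies
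\begin{equation}\label{eq:first}
\dGH(n^{-\alpha}T_n,\T)\to0 ,
\end{equation}
where $\T$ is a continuum random tree and $\dGH$ is the Gromov--Hausdorff distance. Convergence in probability for fragmentation trees is due to \citet{HMPW}. See \citet{PW,CH,PRW,RW,Sen} for other growth rules and for almost sure convergence.

In this paper we find the second-order terms in both theorems. We are not aware of an earlier limit theorem for the distance in \eqref{eq:first}, even for R\'emy's algorithm.

We work with the following class of \emph{regenerative tree growth processes}, defined in full in Section~\ref{sec:prelim}. A unit mass moves along a segment, called a spine, and leaves behind a fraction $r$ of itself at rate $\lambda(\dd r)$. Each deposit, possibly after splitting into several pieces, starts new spines in the same way. This builds a real tree $(\T,d)$ with root $\rho$. Customers enter at the root and follow the masses, and the first customer to enter a spine settles at its tip. The tree $T_n$ is the combinatorial tree spanned by $\rho$ and the positions $L_1,\dots,L_n$ of the first $n$ customers. We assume throughout that, for some $\alpha\in(0,1)$,
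\begin{equation}\label{eq:A}
\lambda((x,1))=\frac{x^{-\alpha}}{\Gamma(1-\alpha)}+o(x^{-\alpha/2})\qquad\text{as }x\downarrow0 .
\end{equation}
The value of the leading constant only fixes the unit of length. The class contains R\'emy's algorithm, the algorithm of \citet{M08} for stable trees, and the models of \citet{F05}, \citet{CFW} and \citet{PW}. It also contains the trees of \citet{HMPW} whenever the tail $\nu(1-s_1>x)$ of the dislocation measure has the form \eqref{eq:A}.

For $x,y\in\T$, write $|x|=d(\rho,x)$ and let $x\wedge y$ be the most recent common ancestor. Let $K_n(x)$ be the number of branch points of $T_n$ on the arc $[\rho,x]$, and let $\calP$ be generated by $\T$ together with its masses. For $t\in[0,1]$ and $x\in\T$, set
\[
W_n(t,x):=\frac{K_{\floor{nt}}(x)-\E(K_{\floor{nt}}(x)\mid\calP)}{n^{\alpha/2}},\qquad
Y_n(t,x):=\frac{\E(K_{\floor{nt}}(x)\mid\calP)-\floor{nt}^\alpha|x|}{n^{\alpha/2}} .
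\]
On an extension of the probability space, and conditionally on the whole growth process, let $Z^{(1)},Z^{(2)}$ be independent continuous centered Gaussian fields on $[0,1]\times\T$ with
\[
\operatorname{Cov}\bigl(Z^{(i)}(s,x),Z^{(i)}(t,y)\bigr)=c_i(s,t)\,|x\wedge y| .
\]
Since $c_1(s,t)+c_2(s,t)=(s\wedge t)^\alpha$, the field $Z:=Z^{(1)}(1,\cdot)+Z^{(2)}(1,\cdot)$ is Brownian motion indexed by $\T$.

We compare two rooted trees carrying bounded fields, $(\T,f)$ and $(\T',f')$, by
\begin{equation}\label{eq:metric}
\inf_{\calR}\Bigl(\dis\calR+\sup_{(x,x')\in\calR}\ \sup_{t\in[0,1]}|f(t,x)-f'(t,x')|\Bigr),
\end{equation}
where $\calR$ runs over the correspondences that match the roots and $\dis\calR$ is the distortion. We say that $\xi_n\to\xi$ \emph{stably} if $\E(\zeta g(\xi_n))\to\E(\zeta g(\xi))$ for every bounded Lipschitz function $g$ and every bounded random variable $\zeta$ on the original probability space. For uniform metrics we use the measurability conventions of \citet{VW}.

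\begin{theorem}\label{thm:field}
For every regenerative tree growth process satisfying \eqref{eq:A},
\[
\bigl(\T,(W_n,Y_n)\bigr)\to\bigl(\T,(Z^{(1)},Z^{(2)})\bigr)
\]
stably for the distance \eqref{eq:metric}, as $n\to\infty$.
\end{theorem}

Our main result gives the exact speed in \eqref{eq:first}. Here $n^{-\alpha}T_n$ is the vertex set of $T_n$ with $n^{-\alpha}$ times the graph distance.

\begin{theorem}\label{thm:GH}
For every regenerative tree growth process satisfying \eqref{eq:A}, the following hold.
\begin{enumerate}
\item[(i)] Stably, and with convergence of all moments,
\[
n^{\alpha/2}\,\dGH(n^{-\alpha}T_n,\T)\to\frac12\max_{x,y\in\T}\bigl|Z(x)+Z(y)-2Z(x\wedge y)\bigr| .
\]
\item[(ii)] Almost surely,
\[
\limsup_{n\to\infty}\frac{n^{\alpha/2}}{\sqrt{\log\log n}}\,\dGH(n^{-\alpha}T_n,\T)=\sqrt{\frac{\diam\T}{2}} .
\]
\end{enumerate}
\end{theorem}

At the single point $L_1$, the proofs give a universality theorem for partitions.

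\begin{theorem}\label{thm:partition}
Let $-\log X$ be a driftless subordinator whose L\'evy measure is the image under $r\mapsto-\log(1-r)$ of a measure $\lambda$ satisfying \eqref{eq:A}. Let $K_n$ be the number of blocks in a sample of size $n$ from the frequencies $X(u-)-X(u)$, $u>0$. Put $\calP=\sigma(X)$ and $S=\int_0^\infty X(u)^\alpha\dd u$. Then \eqref{eq:wang} holds stably in the uniform norm, and almost surely, for either sign,
\[
\limsup_{n\to\infty}\ \pm\frac{K_n-n^\alpha S}{\sqrt{2n^\alpha\log\log n}}=S^{1/2}.
\]
\end{theorem}

The earlier proofs for the Ewens--Pitman model use its exact structure: a martingale in $n$ for \citet{BF}, and the Poisson representation of the ranked frequencies for \citet{W}. Neither is available here. We instead keep $n$ fixed and move away from the root. Both parts of the fluctuation are then martingales in the position along a spine. They are driven by smaller and smaller deposits, which is why they decouple from the tree in the limit. A contraction estimate passes from finitely many spines to all of $\T$.

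These steps bound $\dGH$ only from above, because $\dGH$ is an infimum over all correspondences. For the lower bound we prove a deterministic lemma: if the local maxima of the metric are dense in $\T\times\T$, then no correspondence improves on the natural one to first order. Part (ii) rests in addition on a strong approximation of the branch points by Poisson processes.

\begin{remark}
For R\'emy's algorithm, $\alpha=1/2$ and $\T$ is the tree coded by $2\sqrt2\,\mathbf e$, where $\mathbf e$ is a normalized Brownian excursion. If $\widehat Z$ denotes the head of the Brownian snake driven by $\mathbf e$, then
\[
n^{1/4}\,\dGH(n^{-1/2}T_n,\T)\Rightarrow2^{-1/4}\max_{x,y}\bigl|\widehat Z(x)+\widehat Z(y)-2\widehat Z(x\wedge y)\bigr| .
\]
In this special case the edge lengths of the subtree spanned by $n$ leaves have Dirichlet proportions \citep{A93}. The appearance of the snake at a fixed time is thus in line with the theory of discrete snakes \citep{JM}. For Marchal's algorithm with stability index $a\in(1,2]$, the rate is $n^{-(a-1)/(2a)}$.
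\end{remark}

\begin{remark}
The Ewens--Pitman partition with $\theta>0$ corresponds to
\begin{equation}\label{eq:EP}
\lambda((x,1))=x^{-\alpha}(1-x)^\theta/\Gamma(1-\alpha).
\end{equation}
Stable convergence survives absolutely continuous changes of measure, so Theorem~\ref{thm:partition} contains \eqref{eq:wang} for all $\theta>-\alpha$. \citet{W} also proves an almost sure conditional version of \eqref{eq:wang}, which we do not extend here.
\end{remark}

\begin{remark}
The error term in \eqref{eq:A} cannot be relaxed to $O(x^{-\alpha/2})$. If it equals $(c+o(1))x^{-\alpha/2}$, then the bias in \eqref{eq:bias} below no longer vanishes, and the second coordinate of the limit in \eqref{eq:wang} is shifted by $c\,\Gamma(1-\alpha/2)\,t^{\alpha/2}\int_0^\infty X(u)^{\alpha/2}\dd u$.
\end{remark}

\begin{remark}
Several of our tools come from earlier work. The compensator of the block count along the subordinator was used by \citet{GPY} for the first order, and by \citet{BG} and \citet{GI} for fluctuations under slow variation. Gluing copies of a weighted spine is the construction of \citet{PW} and \citet{RW}, and Lemma~\ref{lem:tree} is in the spirit of the contraction method used in the latter paper. Stable convergence is obtained by the classical exponential martingale argument \citep[Chapter 3]{HH}.
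\end{remark}

Section~\ref{sec:prelim} contains the model, the examples and some basic estimates. Theorem~\ref{thm:field} is proved in Section~\ref{sec:clt}, and the two parts of Theorem~\ref{thm:GH} in Sections~\ref{sec:GH} and~\ref{sec:LIL}. Theorem~\ref{thm:partition} is obtained along the way.

\section{Preliminary results on regenerative tree growth}\label{sec:prelim}

\subsection{The model}

Let $\kappa$ be a measure on pairs $(r,\mathbf s)$, where $r\in(0,1)$ and $\mathbf s=(s_1\ge s_2\ge\dots\ge0)$ has sum one. Assume that its first marginal $\lambda$ satisfies \eqref{eq:A}. Take a Poisson process of atoms $(u,r,\mathbf s)$, $u>0$, with intensity $\dd u\,\kappa(\dd r,\dd\mathbf s)$, and set
\[
X(u):=\prod_{(u',r,\mathbf s):\,u'\le u}(1-r),\qquad \ell(u):=\int_0^uX(u')^\alpha\dd u',\qquad S:=\ell(\infty),\qquad S':=\int_0^\infty X(u)^{\alpha/2}\dd u .
\]
An atom is called a \emph{table}. It has mass $X(u-)r$ and is divided into \emph{beads} of masses $X(u-)rs_i$. Enumerate the beads of positive mass, and let $P_j$ be the mass and $u_j$ the time of the $j$-th one. Then $\sum_jP_j=1$.

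Given the Poisson process, let $\omega^\circ_1,\omega^\circ_2,\dots$ be i.i.d.\ with law $(P_j)_{j\in\N}$. The beads actually chosen by the customers form a sequence $\omega_1,\omega_2,\dots$. The basic case is $\omega=\omega^\circ$. To include growth rules that are not exchangeable, we allow any $\N$-valued random sequence such that
\begin{equation}\label{eq:R}
R(n):=\#\{k\le n:\omega_k\ne\omega_k^\circ\}\quad\text{satisfies}\quad\|R(n)\|_p\le C_p\log(n+1)\quad\text{for all }n,p\ge1 .
\end{equation}

Attach an independent copy of these objects to each word $v\in\U:=\bigcup_{g\ge0}\N^g$, and indicate it by a subscript $v$. Let $|v|$ be the length of $v$, and put $m_\emptyset=1$ and $m_{vj}=m_vP_{v,j}$. The \emph{spine} $v$ is a segment with points $(v,u)$, $u\in[0,\infty]$, where $(v,u)$ lies at distance $m_v^\alpha\ell_v(u)$ from the base $\rho_v:=(v,0)$. Glue each $\rho_{vj}$ to $(v,u_{v,j})$. The completion of the resulting space is $\T$, rooted at $\rho:=\rho_\emptyset$. The $\sigma$-algebra $\calP$ is generated by all the Poisson processes.

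Customers enter the spine $\emptyset$ one after another. The first customer to enter a spine $v$ stops at its tip $(v,\infty)$. For $i\ge1$, the $(i+1)$-th customer to enter $v$ moves on to the spine $v\omega_{v,i}$. Let $L_k$ be the tip where customer $k$ stops. The vertices of $T_n$ are $\rho,L_1,\dots,L_n$ and the branch points of $\bigcup_{k\le n}[\rho,L_k]$. We call $(T_n)_{n\ge1}$ a \emph{regenerative tree growth process}.

Let $N_v(n)$ count the customers among the first $n$ who enter $v$. A table on $v$ is a branch point of $T_n$ exactly when it contains one of the beads $\omega_{v,i}$, $i\le N_v(n)-1$. Let $\T_v\subset\T$ be the closed subtree formed by $v$ and its descendants. After division of distances by $m_v^\alpha$, it carries a copy of the whole model, independent of $(m_v,N_v(\cdot))$. We write $H_v$ for the height of this copy, and $H=H_\emptyset$.

\subsection{Examples}

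\emph{Fragmentation trees.} Take a homogeneous fragmentation of $\N$ without erosion, with a conservative dislocation measure $\nu$, and let $T_n$ be the genealogical tree of its restriction to $\{1,\dots,n\}$ \citep{HMPW}. The block containing $1$ splits at rate $\nu(\dd\mathbf s)$. Each of its labels then follows the $i$-th fragment with probability $s_i$, and the detached blocks evolve as independent copies. This is the spinal decomposition of \citet{HPW}.

It is our model with $\omega=\omega^\circ$. The measure $\kappa$ is obtained from $\nu$ by picking $i$ with probability $s_i$, setting $r=1-s_i$, and normalizing the other fragments. For $x<1/2$,
\[
\lambda((x,1))=\nu(1-s_1>x)+\int(1-s_1)\mathbf 1_{\{1-s_1\le x\}}\nu(\dd\mathbf s)=\nu(1-s_1>x)+O(1),
\]
so \eqref{eq:A} is a condition on $\nu(1-s_1>x)$. The limit $\T$ is the self-similar fragmentation tree of index $-\alpha$ \citep{HM}.

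\medskip\noindent
\emph{Ordered restaurants.} Let $\theta>0$. In the ordered $(\alpha,\theta)$-restaurant, a customer joins a table of size $b$ with weight $b-\alpha$, opens a table just before a given table with weight $\alpha$, and opens a last table with weight $\theta$. An ordered partition of $\{1,\dots,n\}$ with block sizes $b_1,b_2,\dots$ therefore has probability
\begin{equation}\label{eq:ocrp}
\frac{\Gamma(\theta)}{\Gamma(n+\theta)}\prod_i w_i\frac{\Gamma(b_i-\alpha)}{\Gamma(1-\alpha)} .
\end{equation}
Here $w_i=\theta$ if block $i$ contains the least label of the blocks $i,i+1,\dots$, and $w_i=\alpha$ otherwise.

To put this in our form we use the coin-tossing construction of \citet{PW}. Take $\lambda$ as in \eqref{eq:EP}, and let all customers walk along the spine together. At a table with fraction $r$, each remaining customer tosses a private coin and stops with probability $r$. The exception is the remaining customer with the least label, who uses a separate coin with success probability $\theta r/(\alpha(1-r)+\theta r)$.

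Suppose that $k$ customers remain. A beta integral shows that a given set of $b\ge1$ of them stops at rate
\[
w\,\frac{\Gamma(b-\alpha)}{\Gamma(1-\alpha)}\,\frac{\Gamma(k-b+\theta)}{\Gamma(k+\theta-\alpha)},
\]
where $w=\theta$ if the set contains the least label and $w=\alpha$ otherwise. The total rate is $\Gamma(k+\theta)/\Gamma(k+\theta-\alpha)$. The product of the jump probabilities telescopes to \eqref{eq:ocrp}.

Let $\omega_k^\circ$ be determined by the first success of the private coins of customer $k$. Then $\omega_k\ne\omega^\circ_k$ only if customer $k$ opens a last table. These events are independent and have probabilities $\theta/(k-1+\theta)$, so \eqref{eq:R} holds.

With one bead per table we obtain the $(\alpha,\theta)$-trees of \citet{PW}. Next let $\alpha\le\beta<1$, and grow a tree from a single edge as follows. Give weight $1-\beta$ to each edge ending in a leaf, weight $\alpha$ to every other edge, and weight $(k-1)\beta-\alpha$ to each vertex with $k\ge2$ children. Attach a new leaf to a vertex, or to the middle of an edge, chosen according to these weights. This is the alpha--gamma model of \citet{CFW}.

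Adding up weights shows that the branch points on the path to the first leaf form an ordered $(\alpha,1-\beta)$-restaurant. The subtrees at each of them form a $(\beta,-\alpha)$-restaurant, which has a single block if $\beta=\alpha$, and each subtree grows by the original rule. So this is our model, with $\mathbf s$ independent of $r$ and distributed as the ranked frequencies of the latter restaurant. Ford's model is the case $\beta=\alpha$, Marchal's algorithm is $\beta=1-\alpha=1/a$, and R\'emy's algorithm is $\alpha=\beta=1/2$.

\subsection{Basic estimates}

Put $\Phi(z):=\int(1-e^{-zr})\lambda(\dd r)$. Constants $C,c$ may change from line to line.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] We have $\Phi(z)=z^\alpha+o(z^{\alpha/2})$ as $z\to\infty$. For all $0\le z'\le z$,
\[
|\Phi(z)-z^\alpha|\le Cz^{\alpha/2},\qquad \Phi(z)-\Phi(z')\le C(z^\alpha-z'^\alpha).
\]
\item[(ii)] For every $q>1$, $\E\sum_{v\in\U}m_v^q<\infty$. The variables $S\le S'$ and $H$ have all moments. Almost surely $\T$ is compact, and there are $\varrho<1$ and a finite random $C_*$ such that
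\begin{equation}\label{eq:as}
m_v\le C_*\varrho^{|v|},\qquad S'_v+H_v\le C_*m_v^{-\alpha/4}\qquad\text{for all }v\in\U .
\end{equation}
\item[(iii)] Almost surely, the local maximizers of $d$ are dense in $\T\times\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\Phi(z)=\int_0^\infty ze^{-zx}\lambda((x,1))\dd x$, with $\lambda((x,1))=0$ for $x\ge1$. The error in \eqref{eq:A} is $O(x^{-\alpha/2})$ on all of $(0,\infty)$, which gives the first two claims. Likewise $\Phi(z)\le Cz^\alpha$, and by concavity $\Phi'(z)\le\Phi(z)/z\le Cz^{\alpha-1}$.

(ii) We have $\E\sum_{|v|=g}m_v^q=\gamma_q^g$, where $\gamma_q:=\E\sum_jP_j^q<1$. Positive moments of $X(u)$ decay exponentially in $u$, so $S'$ has all moments by Minkowski's inequality. For $p>1/\alpha$,
\[
\|H\|_p\le\sum_{g\ge0}\Bigl\|\sup_{|v|=g}m_v^\alpha S_v\Bigr\|_p\le\|S\|_p\sum_{g\ge0}\gamma_{\alpha p}^{g/p}<\infty .
\]
If $\gamma_2<\varrho^2<1$, the sums $\sum_vm_v^2\varrho^{-2|v|}$ and $\sum_vm_v^2(S_v'+H_v)^{8/\alpha}$ have finite means. This gives \eqref{eq:as}. In particular, for each $\epsilon>0$ only finitely many $\T_v$ have height greater than $\epsilon$, so $\T$ is compact.

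(iii) The spines are dense in $\T$, and every arc of a spine carries infinitely many tables. Hence any two open balls contain subtrees $\T_w$ and $\T_{w'}$ respectively, with neither word a prefix of the other. On $\T_w\times\T_{w'}$,
\[
d(x,y)=d(x,\rho_w)+d(\rho_w,\rho_{w'})+d(\rho_{w'},y).
\]
This is maximal when $x$ and $y$ are highest points of the two subtrees, and $\T_w\times\T_{w'}$ is a neighborhood of such a pair.
\end{proof}

To control the flow of customers, define $B_\emptyset(k)=k$ and $B_{vj}(k)=\#\{i\le B_v(k):\omega^\circ_{v,i}=j\}$. Given $\calP$, the process $B_v$ is a random walk with Bernoulli$(m_v)$ steps. Induction on $|w|$ gives
\begin{equation}\label{eq:D}
D_w(n):=\max_{k\le n}|N_w(k)-B_w(k)|\le\sum_{v\prec w}(1+R_v(n)),
\end{equation}
where the sum is over the strict prefixes of $w$. Call a nonempty set $V\subset\U$ \emph{ancestral} if it contains all prefixes of its elements, and put $\partial V:=\{vj\notin V:v\in V,\ j\in\N\}$. If $V$ is also finite, then $\sum_{w\in\partial V}m_w=1$.

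\begin{lemma}\label{lem:flow}
Let $q\ge2$ and let $V$ be a fixed finite ancestral set. With $C_q$ not depending on $V$,
\begin{align}
\limsup_{n\to\infty}n^{-q}\,\E\sum_{w\in\partial V}\max_{k\le n}|N_w(k)-km_w|^{2q}&\le C_q\,\E\sum_{w\in\partial V}m_w^q,\label{eq:flow1}\\
\lim_{n\to\infty}n^{-q}\,\E\sum_{w\in\partial V}N_w(n)^q&=\E\sum_{w\in\partial V}m_w^q.\label{eq:flow2}
\end{align}
\end{lemma}

\begin{proof}
The inequalities of Doob and Rosenthal give
\begin{equation}\label{eq:ros}
\E\Bigl(\max_{k\le n}|B_w(k)-km_w|^{2q}\Bigm|\calP\Bigr)\le C_q\bigl((nm_w)^q+nm_w\bigr).
\end{equation}
At most $2n$ words $w\in\partial V$ have $D_w(n)\neq0$. By \eqref{eq:R} and \eqref{eq:D}, it follows that $\E\sum_{w\in\partial V}D_w(n)^{2q}=O(n\log^{2q}n)$. This proves \eqref{eq:flow1}.

In particular $\epsilon_n:=\sup_{w\in\partial V}|N_w(n)/n-m_w|\to0$ in $L^1$. Since $\sum_{w\in\partial V}|(N_w(n)/n)^q-m_w^q|\le2q\epsilon_n$, we get \eqref{eq:flow2}.
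\end{proof}

\section{A stable functional central limit theorem}\label{sec:clt}

We first treat one spine with a Poisson number of customers. We then bound the contribution of small subtrees, and finally combine the two. Throughout, we write
\[
F_k(x):=K_k(x)-k^\alpha|x|,\qquad\text{so that}\qquad W_n(t,x)+Y_n(t,x)=n^{-\alpha/2}F_{\floor{nt}}(x).
\]

\subsection{The Poissonized spine}

Let $0=\Gamma_0<\Gamma_1<\cdots$ be the arrival times of an independent unit-rate Poisson process, and let the choice $\omega_k^\circ$ be made at time $\Gamma_k$. The table $(u,r,\mathbf s)$ is first chosen at a time $\xi/(X(u-)r)$, where the marks $\xi$ are independent standard exponential variables. The marked atoms $(u,r,\mathbf s,\xi)$ thus form a Poisson process. Martingales below are indexed by $u$ and refer to its natural filtration.

Let $\wt K(z,u)$ be the number of tables in $[0,u]$ chosen by time $z$. As a function of $u$, it is a counting process with compensator
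\[
A(z,u):=\int_0^u\Phi(zX(u'))\dd u'.
\]
Lemma~\ref{lem:basic}(i) and dominated convergence show that
\begin{equation}\label{eq:bias}
\sup_{z'\le z}\,\sup_u|A(z',u)-z'^\alpha\ell(u)|\quad\text{is at most }Cz^{\alpha/2}S'\text{, and is a.s.\ }o(z^{\alpha/2})\text{ as }z\to\infty .
\end{equation}
Set $M:=\wt K-A$, and write $M=\wt W+\wt Y$ with
\[
\wt Y(z,u):=\E(M(z,u)\mid\calP)=\sum_{(u',r,\mathbf s):\,u'\le u}\bigl(1-e^{-zX(u'-)r}\bigr)-A(z,u).
\]
Let $G^{(1)},G^{(2)}$ be continuous centered Gaussian fields on $[0,\infty)^2$, independent of each other and of the model, with
\[
\E\,G^{(i)}(s,a)G^{(i)}(t,a')=c_i(s,t)\,(a\wedge a').
\]

\begin{proposition}\label{prop:spine}
For all $p,z\ge1$, we have $\|\sup_{z'\le z}\sup_u|M(z',u)|\|_p\le C_pz^{\alpha/2}$. Moreover, stably in the uniform norm on $(t,u)\in[0,2]\times[0,\infty]$,
\[
n^{-\alpha/2}\bigl(\wt W(nt,u),\wt Y(nt,u)\bigr)\to\bigl(G^{(1)}(t,\ell(u)),G^{(2)}(t,\ell(u))\bigr).
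\]
\end{proposition}

\begin{proof}
\emph{Moments and tightness.} We use Burkholder's inequality in the following form: if $p\ge2$ and a martingale $Q$ starts at $0$ and has jumps bounded by $1$, then $\E\sup|Q|^p\le C_p(\E\langle Q\rangle_\infty^{p/2}+1)$.

Let $z_i=i^{1/\alpha}$. For integers $0\le i<j$, the process $M(z_j,\cdot)-M(z_i,\cdot)$ is a compensated counting process. By Lemma~\ref{lem:basic}(i), its compensator is at most $C(j-i)S$. Hence
\[
\E\sup_u|M(z_j,u)-M(z_i,u)|^p\le C_p(j-i)^{p/2}.
\]
Since $\wt K$ and $A$ increase in $z$, for $z\in[z_i,z_{i+1}]$ we have
\[
|M(z,u)-M(z_i,u)|\le|M(z_{i+1},u)-M(z_i,u)|+CS .
\]
Apply Kolmogorov's chaining to the linear interpolation of $i\mapsto M(z_i,\cdot)$. For $p>4$, $\delta\le1$ and $z\ge1$, this yields
\[
\Bigl\|\sup_{s,t\le2,\ |s^\alpha-t^\alpha|\le\delta}\ \sup_u|M(zs,u)-M(zt,u)|\Bigr\|_p\le C_p\bigl(z^{\alpha/2}\delta^{1/4}+z^{\alpha/p}\bigr).
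\]
The moment bound follows, and so does asymptotic equicontinuity in $t$, uniformly in $u$.

For fixed $t$ and $u_1<u_2\le\infty$, Burkholder's inequality also gives
\[
n^{-2\alpha}\,\E\sup_{u\in[u_1,u_2]}|M(nt,u)-M(nt,u_1)|^4\le C\,\E(\ell(u_2)-\ell(u_1))^2+Cn^{-2\alpha}.
\]
Sum this over $[u_0,\infty]$ and over a partition of $[0,u_0]$ into intervals of length $\delta$. The total is at most $Cu_0\delta+C\E(S-\ell(u_0))^2+o(1)$, which gives asymptotic equicontinuity in $u\in[0,\infty]$. By Jensen's inequality the same estimates hold for $\wt Y$, and hence for $\wt W$.

\emph{Finite-dimensional distributions.} Both $\wt W(z,\cdot)$ and $\wt Y(z,\cdot)$ are integrals against the compensated Poisson measure. Writing $X$ for $X(u')$, their brackets are
\begin{align*}
\langle\wt W(s,\cdot),\wt W(t,\cdot)\rangle_u&=\int_0^u\bigl[\Phi((s+t)X)-\Phi((s\vee t)X)\bigr]\dd u',\\
\langle\wt Y(s,\cdot),\wt Y(t,\cdot)\rangle_u&=\int_0^u\bigl[\Phi(sX)+\Phi(tX)-\Phi((s+t)X)\bigr]\dd u',
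\end{align*}
and $\langle\wt W(s,\cdot),\wt Y(t,\cdot)\rangle=0$. Replace $(s,t)$ by $(ns,nt)$ and divide by $n^\alpha$. The two brackets are then at most $Cu$, and they converge almost surely to $c_1(s,t)\ell(u)$ and $c_2(s,t)\ell(u)$.

Let $Q_n$ be a fixed linear combination of values of the two normalized fields at points with $u\le u_0<\infty$. It is the compensated integral of a predictable function $h_n$ that vanishes for $u>u_0$ and satisfies $|h_n|\le Cn^{-\alpha/2}$. Let $\mu$ be the intensity of the marked atoms. Then $\int h_n^2\dd\mu$ is bounded by a constant, and it converges almost surely to the conditional variance $\sigma^2$ of the same combination of the limit fields. Put
\[
\psi_n:=\int(e^{ih_n}-1-ih_n)\dd\mu,\qquad \mathcal E_n:=\exp(iQ_n-\psi_n).
\]
Then $\psi_n\to-\sigma^2/2$ boundedly, and $\mathcal E_n$ is uniformly bounded.

Let $\mathcal G_\delta$ be generated by all marked atoms with $r>\delta$, and define $\mathcal E_n^\delta$ as $\mathcal E_n$ with $h_n\mathbf 1_{\{r\le\delta\}}$ in place of $h_n$. The atoms with $r\le\delta$ are independent of $\mathcal G_\delta$. So $\mathcal E_n^\delta$ is the terminal value of a bounded exponential martingale also in the filtration enlarged at time $0$ by $\mathcal G_\delta$, and $\E(\mathcal E_n^\delta\mid\mathcal G_\delta)=1$. Since $\lambda((\delta,1))<\infty$ and $h_n\to0$ uniformly, we have $\mathcal E_n-\mathcal E_n^\delta\to0$ in $L^1$.

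Thus $\E(\zeta\mathcal E_n)\to\E\zeta$ for bounded $\mathcal G_\delta$-measurable $\zeta$. As $\delta\downarrow0$, these $\sigma$-algebras increase to the one generated by all marked atoms. By martingale convergence and conditioning, the same limit holds for every bounded $\zeta$. Applying it to $\zeta e^{-\sigma^2/2}$ gives
\[
\E(\zeta e^{iQ_n})=\E(\zeta e^{\psi_n}\mathcal E_n)\to\E(\zeta e^{-\sigma^2/2}),
\]
which is the required stable convergence.
\end{proof}

\subsection{Moment estimates on the tree}

Set
\[
\Delta(n):=\max_{k\le n}\sup_{x\in\T}|F_k(x)|,\qquad O_w(n):=\max_{k\le n}\sup_{x\in\T_w}|F_k(x)-F_k(\rho_w)| .
\]

\begin{lemma}\label{lem:tree}
Let $q=\alpha p/2\ge2$. Then $\|\Delta(n)\|_p\le C_pn^{\alpha/2}$ for all $n$. For every finite ancestral set $V$,
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}n^{-q}\,\E\sup_{w\in\partial V}O_w(n)^p\le C_p\,\E\sum_{w\notin V}m_w^q .
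\end{equation}
\end{lemma}

\begin{proof}
On the first spine, $K_k((\emptyset,u))$ differs from $\wt K(\Gamma_{k-1},u)$ by at most $R(k)$. By \eqref{eq:bias} and the inequality $|a^\alpha-b^\alpha|\le|a-b|^\alpha$,
\[
\max_{k\le n}\sup_u|F_k((\emptyset,u))|\le R(n)+\sup_{z\le\Gamma_n}\sup_u|M(z,u)|+C\Gamma_n^{\alpha/2}S'+S\max_{1\le k\le n}|\Gamma_{k-1}-k|^\alpha .
\]
Each term on the right has $L^p$ norm $O(n^{\alpha/2})$. For the second, split according to the dyadic range of $\Gamma_n/n$, and use Proposition~\ref{prop:spine} and the Cauchy--Schwarz inequality.

Let $K^{(w)}$ and $\Delta^{(w)}$ refer to the copy of the model carried by $\T_w$. For $x\in\T_w$ we have $K_k(x)-K_k(\rho_w)=K^{(w)}_{N_w(k)}(x)$. Therefore
\begin{equation}\label{eq:O}
O_w(n)\le\Delta^{(w)}(N_w(n))+H_w\max_{k\le n}|N_w(k)-km_w|^\alpha ,
\end{equation}
where $(\Delta^{(w)},H_w)$ is independent of $(N_w,m_w)$.

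Put $b_0=0$ and $b_n:=\max_{1\le k\le n}k^{-\alpha/2}\|\Delta(k)\|_p$. We have $\sum_jN_j(n)=n-1$, and $n^{-q}\E\sum_jN_j(n)^q\to\gamma_q<1$ by \eqref{eq:flow2}. Hence
\[
\vartheta:=\sup_{n\ge1}n^{-q}\,\E\sum_jN_j(n)^q<1 .
\]
Now $\Delta(n)$ is at most the maximum on the first spine plus $\sup_jO_j(n)$. Apply \eqref{eq:O}, bound the $p$-th power of each supremum by a sum, and use \eqref{eq:flow1} with $V=\{\emptyset\}$. This gives
\[
\|\Delta(n)\|_p\le Cn^{\alpha/2}+b_{n-1}\Bigl(\E\sum_jN_j(n)^q\Bigr)^{1/p}\le(C+\vartheta^{1/p}b_{n-1})\,n^{\alpha/2}.
\]
By induction, $b_n\le C/(1-\vartheta^{1/p})$ for all $n$. Inserting this bound in \eqref{eq:O}, summing over $w\in\partial V$ and using Lemma~\ref{lem:flow}, we obtain \eqref{eq:tail}.
\end{proof}

\subsection{De-Poissonization and joint convergence}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Poissonize the spines independently. Fix $v$ and put $\tau_v(k):=\Gamma_{v,(N_v(k)-1)_+}$. Up to an error of at most $R_v(k)$,
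\begin{equation}\label{eq:incr}
F_k((v,u))-F_k(\rho_v)\quad\text{equals}\quad\wt K_v(\tau_v(k),u)-(km_v)^\alpha\ell_v(u).
\end{equation}
Take $0<\epsilon<(1-\alpha)/2$. By \eqref{eq:R}, \eqref{eq:D} and the Borel--Cantelli lemma, $\tau_v(k)=km_v+O(k^{1/2+\epsilon})$ almost surely. It follows that $\tau_v(\floor{nt})/n\to tm_v$ uniformly in $t\in[0,1]$, and that $\max_{k\le n}|\tau_v(k)^\alpha-(km_v)^\alpha|=o(n^{\alpha/2})$. Together with \eqref{eq:bias} and the equicontinuity in Proposition~\ref{prop:spine}, this shows that
\[
n^{-\alpha/2}\sup_{t,u}\bigl|F_{\floor{nt}}((v,u))-F_{\floor{nt}}(\rho_v)-M_v(ntm_v,u)\bigr|\to0
\]
in probability. The left side is bounded in $L^2$, so the convergence holds in $L^1$, and we may take conditional expectations given $\calP$. Hence, uniformly in $(t,u)$ and in $L^1$,
\begin{equation}\label{eq:depois}
(W_n,Y_n)(t,(v,u))-(W_n,Y_n)(t,\rho_v)-n^{-\alpha/2}(\wt W_v,\wt Y_v)(ntm_v,u)\to0 .
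\end{equation}

We next construct the limit. If the arc $[\rho,x]$ runs along the spine $v$, let $(v,u_v(x))$ be its last point there. Otherwise set $u_v(x)=0$. With independent copies $G_v^{(i)}$ of $G^{(i)}$, put
\[
Z^{(i)}(t,x):=\sum_{v\in\U}G^{(i)}_v\bigl(tm_v,\ell_v(u_v(x))\bigr).
\]
By scaling, the supremum of the $v$-th term has $p$-th moment $C\,\E m_v^{\alpha p/2}$. For each $x$, at most one term per generation is nonzero. As in the bound for $H$, the series therefore converges uniformly and defines a continuous field. Since $c_i$ is homogeneous of degree $\alpha$, its conditional covariance is $c_i(s,t)|x\wedge y|$.

Let $V$ be finite and ancestral, and let $\T^V$ be the union of its spines. The spines are independent, so the stable convergence in Proposition~\ref{prop:spine} holds jointly for $v\in V$. Being stable, it also holds jointly with the masses, the functions $\ell_v$ and the gluing times. By \eqref{eq:depois} and the continuous mapping theorem, the conclusion of the theorem holds with $\T^V$ in place of $\T$.

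Finally, use the projection of $\T$ onto $\T^V$ as a correspondence. Its distortion is at most $2\sup_{w\notin V}m_w^\alpha H_w$, which tends to zero as $V\uparrow\U$. It changes $W_n+Y_n$ by at most $n^{-\alpha/2}\sup_{w\in\partial V}O_w(n)$, and $Y_n$ by at most the conditional expectation of this quantity. By \eqref{eq:tail}, both changes vanish in $L^p$ as $n\to\infty$ and then $V\uparrow\U$. The change in the limit fields vanishes by uniform continuity. This proves the theorem.
\end{proof}

Taking $\omega=\omega^\circ$, the variable $K_{n+1}(L_1)$ is the block count $K_n$ of Theorem~\ref{thm:partition}. So \eqref{eq:depois} with $v=\emptyset$ and $u=\infty$, together with Proposition~\ref{prop:spine}, proves the first assertion of that theorem.

Write $\osc(f,\eta):=\sup\{|f(x)-f(x')|:d(x,x')\le\eta\}$. Since the limit in Theorem~\ref{thm:field} is continuous, we also have
\begin{equation}\label{eq:equi}
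\lim_{\eta\downarrow0}\limsup_{n\to\infty}\Prob\bigl(\osc(F_n,\eta)>\epsilon n^{\alpha/2}\bigr)=0\qquad\text{for all }\epsilon>0 .
\end{equation}

\section{Fluctuations of the Gromov--Hausdorff distance}\label{sec:GH}

Recall that $2\dGH$ is the infimum of the distortions of all correspondences. A correspondence could in principle cancel a small perturbation of the metric by moving points slightly. The next lemma shows that local maxima of the metric prevent this. We use the maximum metric on $\T\times\T$.

\begin{lemma}\label{lem:GH}
Let $(\T,d)$ be a compact metric space such that the local maximizers of $d$ are dense in $\T\times\T$. For every $\eta>0$ there is $\delta>0$ with the following property. Let $\pi$ be a surjection from $\T$ onto a compact metric space $(\mathcal X,d')$, and put $e(x,y):=d'(\pi x,\pi y)-d(x,y)$. If $\|e\|_\infty\le\delta$, then
\[
\|e\|_\infty-\osc(e,\eta)\le2\dGH(\mathcal X,\T)\le\|e\|_\infty .
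\]
\end{lemma}

\begin{proof}
The graph of $\pi$ gives the upper bound. For the lower bound, choose a finite $\eta/2$-dense set $\Lambda\subset\T\times\T$ of local maximizers. Choose $\epsilon\in(0,\eta/2)$ such that each of them maximizes $d$ on the closed ball of radius $\epsilon$ around it.

We claim that there is $\delta>0$ such that every correspondence $\mathcal Q$ of $\T$ with itself with $\dis\mathcal Q\le2\delta$ is close to a bijective isometry $\iota$ of $\T$, in the sense that $d(\iota x,x')\le\epsilon$ for all $(x,x')\in\mathcal Q$. Indeed, a sequence of such correspondences with vanishing distortions has a subsequence whose closures converge in the Hausdorff metric on $\T\times\T$. The limit has full projections and zero distortion, so it is the graph of a bijective isometry. The claim follows by contradiction.

Let $\calR$ be a correspondence between $\mathcal X$ and $\T$. We must bound $\dis\calR$ from below, and may assume $\dis\calR\le\|e\|_\infty\le\delta$. Then
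\[
\mathcal Q:=\{(x,x'):(\pi x,x')\in\calR\}
\]
is a correspondence with distortion at most $2\delta$. Let $\iota$ be as in the claim. Applying $\iota^{-1}$ to the second coordinate of $\calR$ does not change its distortion. We may therefore assume that $d(x,x')\le\epsilon$ on $\mathcal Q$.

Fix $(x_0,y_0)\in\T\times\T$ and a pair in $\Lambda$ within $\eta/2$ of it. If $e(x_0,y_0)\ge0$, call this pair $(x,y)$ and choose $x',y'$ with $(x,x'),(y,y')\in\mathcal Q$. Then $d(x',y')\le d(x,y)$, so
\[
\dis\calR\ge d'(\pi x,\pi y)-d(x',y')\ge e(x,y).
\]
If $e(x_0,y_0)<0$, call the pair $(x',y')$ and choose $x,y$ with $(x,x'),(y,y')\in\mathcal Q$. Then $d(x,y)\le d(x',y')$, so
\[
\dis\calR\ge d(x',y')-d'(\pi x,\pi y)\ge-e(x,y).
\]
In both cases $(x,y)$ is within $\eta$ of $(x_0,y_0)$. Hence $\dis\calR\ge|e(x_0,y_0)|-\osc(e,\eta)$.
\end{proof}

For a function $f$ on the tree, write $f[x,y]:=f(x)+f(y)-2f(x\wedge y)$.

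\begin{proof}[Proof of Theorem~\ref{thm:GH}(i)]
Let $\pi_nx$ be the last vertex of $T_n$ on $[\rho,x]$. The depth of $\pi_nx$ in $T_n$ is $K_n(x)$, plus one if $x\in\{L_1,\dots,L_n\}$. Also, $\pi_n(x\wedge y)$ is the most recent common ancestor of $\pi_nx$ and $\pi_ny$. So the error function $e_n$ of the surjection $\pi_n:\T\to n^{-\alpha}T_n$ satisfies
\[
|n^\alpha e_n(x,y)-F_n[x,y]|\le2 .
\]
By Lemma~\ref{lem:tree} and the Borel--Cantelli lemma, $\|e_n\|_\infty\to0$ almost surely. Lemmas~\ref{lem:basic}(iii) and~\ref{lem:GH} now show that almost surely, for each $\eta>0$ and all large $n$,
\begin{equation}\label{eq:key}
\Bigl|2n^\alpha\dGH(n^{-\alpha}T_n,\T)-\sup_{x,y}|F_n[x,y]|\Bigr|\le4\osc(F_n,2\eta)+6 .
\end{equation}
By \eqref{eq:equi}, the left side is $o(n^{\alpha/2})$ in probability.

In a rooted real tree, $d(z,x\wedge y)$ is the maximum of $(d(z,a)+d(z,b)-d(a,b))/2$ over the pairs $(a,b)=(\rho,x),(\rho,y),(x,y)$. A rooted correspondence with small distortion therefore nearly matches common ancestors. So $(\T,f)\mapsto\sup_{x,y}|f[x,y]|$ is continuous for \eqref{eq:metric} at every pair with $f$ continuous. Theorem~\ref{thm:field} then gives the stable convergence.

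Finally, $n^\alpha\dGH(n^{-\alpha}T_n,\T)\le2\Delta(n)+1$. The moments therefore converge, by Lemma~\ref{lem:tree}.
\end{proof}

\section{A law of the iterated logarithm}\label{sec:LIL}

\subsection{A strong approximation}

On a Poissonized spine, send the marked atom $(u,r,\mathbf s,\xi)$ to the point
\[
(a,b):=\bigl(\ell(u),\ \Phi(\xi/r)/X(u-)^\alpha\bigr).
\]
Add the points with $a>S$ of an independent unit-rate Poisson process on $(0,\infty)^2$, and call the result $\Pi$.

\begin{lemma}\label{lem:sheet}
The point process $\Pi$ is a unit-rate Poisson process on $(0,\infty)^2$.
\end{lemma}

\begin{proof}
Under $\lambda(\dd r)e^{-\xi}\dd\xi$, the set $\{\xi/r\le z\}$ has measure $\Phi(z)$. So the image of this measure under $\Phi(\xi/r)$ is Lebesgue measure, and the points $(u,b)$ have compensator $X(u)^\alpha\dd u\,\dd b=\dd\ell(u)\,\dd b$. For measurable $f\ge0$ with bounded support, it follows that
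\[
\exp\Bigl(-\sum_{(u',b):\,u'\le u}f(\ell(u'),b)+\int_0^{\ell(u)}\!\!\int_0^\infty(1-e^{-f(a,b)})\,\dd b\,\dd a\Bigr)
\]
is a bounded martingale with mean one. Let $u\to\infty$ and use the conditional Laplace functional of the added points. This gives $\E e^{-\Pi(f)}=\exp(-\iint(1-e^{-f}))$.
\end{proof}

Let $\Pi_v$ be the process obtained from the spine $v$. These processes are independent, and $\Pi_v$ is independent of $m_v$, though not of $S_v$. Put
\[
\wb\Pi_v(a,b):=\Pi_v((0,a]\times(0,b])-ab,\qquad V_n:=\{v:m_v\ge n^{-2/3}\}.
\]

\begin{proposition}\label{prop:strong}
Almost surely,
\[
\sup_{x\in\T}\Bigl|F_n(x)-\sum_{v\in V_n}\wb\Pi_v\bigl(\ell_v(u_v(x)),(nm_v)^\alpha\bigr)\Bigr|=O(n^{\alpha/2}).
\]
\end{proposition}

\begin{proof}
The set $V_n$ is ancestral, and $\E\#V_n\le n^{4/3}\E\sum_vm_v^2\le Cn^{4/3}$. By \eqref{eq:as}, its words have length $O(\log n)$. The event $\{v\in V_n\}$ is independent of the spine $v$, so $\E\sum_{v\in V_n}R_v(n)^p\le C_pn^{4/3}\log^p(n+1)$ for all $p$. By \eqref{eq:D} and the Borel--Cantelli lemma, almost surely for all large $n$,
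\begin{equation}\label{eq:Dsmall}
D_w(n)\le\sum_{v\prec w}(1+R_v(n))\le n^{\alpha/7}\qquad\text{for all }w\in V_n\cup\partial V_n .
\end{equation}

\emph{Small subtrees.} For $w\in\partial V_n$ we have $nm_w<n^{1/3}$. By \eqref{eq:ros}, $\E\sum_{w\in\partial V_n}B_w(n)^p\le C_pn^{1+p/3}$ for all large $p$. With \eqref{eq:Dsmall}, this shows that eventually $N_w(n)\le n^{2/5}$ for all $w\in\partial V_n$. As in \eqref{eq:O},
\[
\sup_{x\in\T_w}|F_n(x)-F_n(\rho_w)|\le J_w:=\Delta^{(w)}(N_w(n))+H_w\bigl(N_w(n)^\alpha+(nm_w)^\alpha\bigr).
\]
The sums of $N_w(n)$ and of $nm_w$ over $\partial V_n$ are at most $n$. Independence and Lemma~\ref{lem:tree} therefore give, for large $p$,
\[
\E\sum_{w\in\partial V_n}J_w^p\,\mathbf 1_{\{N_w(n)\le n^{2/5}\}}\le C_pn^{1+2\alpha p/5}.
\]
Hence $\sup_{w\in\partial V_n}J_w\le n^{\alpha/2}$ for all large $n$, almost surely.

\emph{Large spines.} For $v\in V_n$, put $z=nm_v\ge n^{1/3}$ and $z_\pm=z\pm z^{1/2}\log n$. Given $\calP$, each of $|B_v(n)-z|$ and $\max_{i\le2z}|\Gamma_{v,i}-i|$ exceeds $\frac14z^{1/2}\log n$ with probability at most $2e^{-c\log^2n}$. With \eqref{eq:Dsmall}, it follows that eventually $z_-\le\tau_v(n)\le z_+$ for all $v\in V_n$.

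A table at time $u'\le u$ is counted in $\wt K_v(z_\pm,u)$ exactly when its coordinate $b$ is at most $\Phi(z_\pm X)/X^\alpha$, where $X=X_v(u'-)$. Let $E_v^\pm$ count all tables of $v$ whose coordinate $b$ lies between this level and $z^\alpha$. By monotonicity in the first argument of $\wt K_v$,
\[
\sup_u\bigl|\wt K_v(\tau_v(n),u)-\Pi_v((0,\ell_v(u)]\times(0,z^\alpha])\bigr|\le E_v^++E_v^- .
\]
Given $m_v$, the variable $E_v^\pm$ is the final value of a counting process with total compensator
\[
\int_0^\infty\bigl|\Phi(z_\pm X_v(u))-(zX_v(u))^\alpha\bigr|\dd u\le Cz^{\alpha/2}S_v'+Cz^{\alpha-1/2}S_v\log n\le Cz^{\alpha/2}S_v' .
\]
A counting process $E$ with continuous compensator $A$ satisfies $\E e^{E_\infty-(e-1)A_\infty}\le1$, and thus $\Prob(E_\infty>2A_\infty+y)\le e^{-y}$. Consequently, almost surely for large $n$,
\[
E_v^\pm\le C(nm_v)^{\alpha/2}S_v'+\log^2n\qquad\text{for all }v\in V_n .
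\]
By \eqref{eq:as}, the sum of these bounds along any ancestral line in $V_n$ is $O(n^{\alpha/2})$, uniformly in the line. Together with \eqref{eq:incr} and \eqref{eq:Dsmall}, this completes the proof.
\end{proof}

\subsection{Proof of the almost sure rate}

\begin{proof}[Proof of Theorem~\ref{thm:GH}(ii)]
Put $\varphi_n:=(2n^\alpha\log\log n)^{1/2}$. We shall show that, almost surely,
\begin{equation}\label{eq:lil1}
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\varphi_n^{-1}\osc(F_n,\eta)=0,
\end{equation}
and, simultaneously for all $x,y$ lying on spines and for either sign,
\begin{equation}\label{eq:lil2}
\limsup_{n\to\infty}\ \pm\varphi_n^{-1}F_n[x,y]=d(x,y)^{1/2}.
\end{equation}
By compactness, these imply $\limsup_n\varphi_n^{-1}\sup_{x,y}|F_n[x,y]|=(\diam\T)^{1/2}$. The theorem then follows from \eqref{eq:key} and \eqref{eq:lil1}. The case $x=\rho$, $y=L_1$ of \eqref{eq:lil2} also completes the proof of Theorem~\ref{thm:partition}.

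Doob's $L^2$ inequality, applied in each coordinate to exponentials of $\wb\Pi$, gives
\begin{equation}\label{eq:max}
\Prob\Bigl(\sup_{a\le a_0,\,b\le b_0}|\wb\Pi(a,b)|>y\Bigr)\le C\exp\Bigl(-c\min\Bigl\{\frac{y^2}{a_0b_0},\,y\Bigr\}\Bigr).
\end{equation}

\emph{Reduction to finitely many spines.} Let $i\ge3$, and condition on $m_v\ge2^{-2i/3}$. Apply \eqref{eq:max} to $\Pi_v$ with
\[
a_0=m_v^{-\alpha/2},\qquad b_0=(2^im_v)^\alpha,\qquad y=C_0m_v^{\alpha/8}(2^{i\alpha}\log i)^{1/2}.
\]
If the constant $C_0$ is large, the resulting bound is at most
\[
C\,i^{-2m_v^{-\alpha/4}}+C\exp(-c2^{i\alpha/3})\le Cm_v^2\,i^{-2}.
\]
Its expectation is summable over $v$ and $i$. Moreover, by \eqref{eq:as}, $S_v\le m_v^{-\alpha/2}$ for all but finitely many $v$. So almost surely there is a finite set of words outside which, for all large $n$ and all $v\in V_n$,
\[
\sup_{a\le S_v}|\wb\Pi_v(a,(nm_v)^\alpha)|\le Cm_v^{\alpha/8}\varphi_n .
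\]
By \eqref{eq:as}, the sum of $m_v^{\alpha/8}$ over the words $v\notin V$ of an ancestral line tends to zero as $V\uparrow\U$, uniformly in the line. In view of Proposition~\ref{prop:strong}, it suffices to prove \eqref{eq:lil1} and \eqref{eq:lil2} on $\T^V$ for each finite ancestral $V$, with $F_n(x)$ replaced by
\[
\sum_{v\in V}\wb\Pi_v\bigl(\ell_v(u_v(x)),m_v^\alpha n^\alpha\bigr).
\]

\emph{Finitely many spines.} Fix an integer $a_0\ge1$ and a rational $\delta\in(0,1)$, and put $b_i=(1+\delta)^i$. Apply \eqref{eq:max} and the Borel--Cantelli lemma to the rectangles $(k\delta,(k+1)\delta]\times(0,b_i]$, $0\le k\le a_0/\delta$, and $(0,a_0]\times(b_i,b_{i+1}]$. This gives, almost surely,
\begin{equation}\label{eq:cont}
\limsup_{b\to\infty}\ \sup_{\substack{a,a'\le a_0,\ |a-a'|\le\delta\\ b\le b'\le(1+\delta)b}}\frac{|\wb\Pi_v(a,b)-\wb\Pi_v(a',b')|}{\sqrt{b\log\log b}}\le C\sqrt{a_0\delta}.
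\end{equation}
In particular, \eqref{eq:lil1} holds on $\T^V$.

For deterministic bounded intervals $I_v$ and numbers $t_v>0$, $v\in V$, the process
\[
b\mapsto\sum_{v\in V}\Pi_v(I_v\times(0,t_vb])
\]
is Poisson with rate $\sum_vt_v|I_v|$. Center it, evaluate it at $b=n^\alpha$ and divide by $\varphi_n$. By the classical law of the iterated logarithm, the upper and lower limits are $\pm(\sum_vt_v|I_v|)^{1/2}$. This holds almost surely for all rational parameters at once, and by \eqref{eq:cont} for all real parameters at once.

We may therefore choose the parameters depending on the tree. Take $t_v=m_v^\alpha$, and let $I_v$ be the interval of $\ell_v$-values covered by the arc from $x$ to $y$ on the spine $v$. Then $\sum_vt_v|I_v|=d(x,y)$, and we obtain \eqref{eq:lil2}.
\end{proof}

\end{document}
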